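\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dbar{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}
\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\bint{{}^{b}\hspace{-1.2ex}\int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\fp}{fp}

\begin{document}
\title[The Heat Trace on Conic Manifolds]
{A Short Proof of the Generalized Heat Trace Expansion on Conic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat trace asymptotics, noncommutative residue, cone operators}

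\begin{abstract}
Gil and Loya expanded $\Tr Pe^{-tA}$ as $t\to0^+$ for a cone
pseudodifferential operator $P$ and a parameter-elliptic cone differential
operator $A$, and expressed the coefficients of the $\log t$ and
$(\log t)^2$ terms through residue traces. We prove their theorem under the
same hypotheses without a parameter-dependent calculus. Near the
singularity, only a norm estimate for the resolvent is used. We also correct
two numerical constants in the original formulas.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
On a closed manifold, let $A$ be a positive elliptic differential operator
of order $m$ and let $P$ be a classical pseudodifferential operator. Then
$\Tr Pe^{-tA}$ has an expansion in powers and logarithms of $t$,
cf.~\cite{GrSe95}. The coefficient of $\log t$ is $-1/m$ times the
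noncommutative residue of $P$, the trace found by M.~Wodzicki \cite{Wo84}
and V.~Guillemin \cite{Gu85}. When conic singularities are present, the role
of this residue is shared by three functionals $\Tr_\sigma$, $\Tr_\partial$
and $\Tr_{\partial,\sigma}$, which come from the work of R.~Melrose and
V.~Nistor \cite{MeNi} and of E.~Schrohe \cite{Sc97}.

Let now $M$ be a compact $n$-manifold with boundary, with boundary defining
function $x$. Suppose that $A\in x^{-m}\Diff_b^m(M)$ is parameter-elliptic
and that $P\in x^{-p}\Psi_b^{m'}(M)$, where $p,m'\in\R$ and $p<m$. J.~Gil
and P.~Loya \cite[Theorems~5.1 and~5.2]{GL02} showed that, with
$z_k=(k-m'-n)/m$,
\begin{equation}\label{expansion}
\begin{split}
 \Tr Pe^{-tA}\sim_{t\to0^+}\;
 &\sum_{k=0}^\infty a_k\,t^{(k-p)/m}
  +\sum_{k=0}^\infty\{b_k+\beta_k\log t\}\,t^k\\
 &+\sum_{k=0}^\infty\{c_k+\gamma_k\log t+\delta_k(\log t)^2\}\,t^{z_k},
\end{split}
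\end{equation}
and they wrote every $\beta_k$, $\gamma_k$ and $\delta_k$ in terms of the
three functionals.

Their proof places the resolvent in Loya's parameter-dependent calculus,
which involves three classes of kernels, and quotes trace expansions for the
two residual classes, cf.~\cite{Lo02,Lo03}. The related results in
\cite{Gi03,GL08,GKM10,Hi20} also rest on a detailed parametrix at the
singularity. The older scaling method of J.~Cheeger \cite{Ch79}, developed
in \cite{BrSe85,Le97}, was applied to special classes of self-adjoint
operators, without a pseudodifferential factor.

The proof given here needs no description of the resolvent kernel. We put
$t=\tau^m$ and cut the trace at $x\approx\sqrt\tau$. Outside the cut, the
usual interior heat parametrix is accurate to any order, and it yields all
the logarithms. The part inside the cut is never expanded. We only
differentiate it with respect to a dilation, and find that it is very close
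to $\tau^{-p}$ times \emph{some} polynomial on each interval
$[\tau_0,4\tau_0]$. Since these intervals overlap, a geometric series then
produces the coefficients $a_k$. The tools taken from the literature are the
basic properties of the small $b$-calculus and Seeley's symbol for complex
powers, both recalled in Section~\ref{Functionals}, and the generation
theorem for analytic semigroups.

The result is Theorem~\ref{main}. Our $\beta_k$ and $\gamma_k$ are those of
\cite{GL02}. The value of $\delta_k$ printed there has to be multiplied by
$-1/2$, and the constant in front of $\Tr_{\partial,\sigma}(P)$ in the
coefficient of $\log t$ also needs a correction; see
Remark~\ref{constants}. We quote \cite{GL02} in its arXiv version.

The resolvent estimate is proved in Section~\ref{Resolvent}, the two parts
of the trace are treated in Section~\ref{Truncated}, and they are put
together in Section~\ref{HeatTrace}. The separate devices are classical.
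The existence of the resolvent is due to Gil \cite{Gi03}; we obtain it by
freezing coefficients as in \cite{AgVi64}. Conjugation by a weight is the
method of Combes and Thomas \cite{CoTh73}. Dilations are used throughout the
literature cited above, and the interior parametrix is a variant of those in
\cite{See67,Gre71}. Cutting at an intermediate scale is the idea of matched
asymptotics, cf.~\cite{Gri16}, and the comparison of polynomials on dyadic
scales is Campanato's \cite{Ca64}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cone operators and trace functionals}\label{Functionals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix a collar of $Y=\partial M$ and a positive $b$-density that equals
$\frac{dx}{x}dy$ there. We use this density to identify $b$-half densities
with functions. Local coordinates are denoted by $v$, with $v=(\log x,y)$
near $Y$. Smoothness at $Y$ always refers to the variables $(x,y)$.

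An element of $x^c\Psi_b^\mu=x^c\Psi_b^\mu(M)$ is a finite sum of operators
of two kinds:
\begin{enumerate}
\item[(a)] operators whose kernel is $x^c$ times a smooth function on the
blown-up space $M_b^2$, vanishing near the lifted diagonal and, to infinite
order, at the left and right boundaries;
\item[(b)] operators $\Op(q)$, supported in a chart, with kernel
\[ \int e^{i(v-v')\cdot\xi}q(v,v',\xi)\,\dbar\xi\;|dv'|,\qquad q\in x^cS^\mu. \]
Here $S^\mu$ denotes the classical symbols of order $\mu$ that are smooth
and compactly supported in $(v,v-v')\in M\times\R^n$.
\end{enumerate}
We use the following standard facts, cf.~\cite[Chapters~4 and~5]{Mel93}.
\begin{enumerate}
\item[(B1)] Weights and orders add under composition. An operator in
$x^c\Psi_b^\mu$ maps $x^{c'}H_b^j$ to $x^{c+c'}H_b^{j-\mu}$, with norm
bounded by a seminorm of its kernel.
\item[(B2)] An elliptic element of $\Psi_b^\mu$ has a two-sided inverse in
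$\Psi_b^{-\mu}$ modulo $\Psi_b^{-\infty}$.
\item[(B3)] For $c>0$ and $j>n$, the inclusion
$x^{c+c'}H_b^{j+j'}\subset x^{c'}H_b^{j'}$ is of trace class, being a product
of two Hilbert--Schmidt inclusions.
\end{enumerate}

\begin{lemma}\label{Taylor}
Let $u\in C^\infty(M,\Omega_b)$, and let $\sum u_jx^j\frac{dx}{x}$ be the
Taylor series of $\int_Yu$ at $x=0$. Then $\int_Mx^zu$ continues
meromorphically from $\Re z>0$ to $\C$, with at most simple poles at $z=-j$,
of residue $u_j$. For $\Re z>-J$ and small $\eps>0$,
\[ \int_{x>\eps}x^zu=\int_Mx^zu-\sum_{j<J}\frac{\eps^{z+j}}{z+j}\,u_j
   +O(\eps^{\Re z+J}), \]
locally uniformly in $z$ and uniformly for $u$ in bounded sets.
\end{lemma}
\begin{proof}
On $\{x<\eps\}$, apply Taylor's formula and integrate term by term.
\end{proof}

Thus, for $u\in x^{-c}C^\infty(M,\Omega_b)$, there is a Laurent expansion
\begin{equation}\label{bint}
 \int_Mx^zu=\frac{[u]}{z}+\bint_Mu+O(z),\qquad
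 [u]=\frac1{c!}\int_Y\partial_x^c\{x^cu\}|_{x=0},
\end{equation}
where $[u]=0$ if $c\notin\N_0$. It defines the $b$-integral of $u$.

Let $T(s)\in x^{c+ms}\Psi_b^{\mu-ms}$ be an entire family. For large $\Re s$,
the restriction $T(s)|_\Delta$ of its kernel to the diagonal is locally the
$\xi$-integral of its symbol. Apply the proof of Lemma~\ref{Taylor} with
$1/|\xi|$ in place of $x$. It shows that $x^{-ms}T(s)|_\Delta$ is meromorphic
with values in $x^cC^\infty(M,\Omega_b)$, with at most simple poles where
$ms\in\mu+n-\N_0$, and that
\begin{equation}\label{diagonal}
 x^{-ms}T(s)|_\Delta=\frac{\omega(T(0))}{ms}+\fp T(s)+O(s).
\end{equation}
Here $\omega(T)$ is the residue density, that is, the integral over $|\xi|=1$
of the symbol component of degree $-n$, and $\fp T(s)$ denotes the constant
term at $s=0$.

\subsection*{Complex powers}
Let $A\in x^{-m}\Diff_b^m(M)$, $m>0$, and let $\sigma_A(v,\xi)$ be its
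principal symbol, including the factor $x^{-m}$. Assume that for $\xi\ne0$
and up to $x=0$, the values of $x^m\sigma_A$ avoid the sector
\[ \Lambda=\{0\}\cup\{\lambda:\theta\le\arg\lambda\le2\pi-\theta\},
   \qquad 0<\theta<\pi/2. \]
As in \cite{GL02}, the powers of $A$ are symbolic. By $A^z$ we mean any
entire family in $x^{-mz}\Psi_b^{mz}$ with $A^0=1$ whose complete symbol is
that of Seeley \cite{See67}. This symbol is obtained from the formal inverse
of the symbol of $A-\lambda$ by replacing each factor
$(\sigma_A-\lambda)^{-l-1}$ with its Cauchy integral
$(-1)^l\binom zl\sigma_A^{z-l}$. We need only two properties:
\begin{enumerate}
\item[(P1)] every homogeneous component of the symbol of $A^z$ is
$\sigma_A^z$ times a polynomial in $z$;
\item[(P2)] for $k\in\N_0$, the value at $z=k$ is the ordinary power $A^k$,
and $A^kA^z-A^{k+z}$ has order $-\infty$.
\end{enumerate}
A priori, the ordinary power exceeds the value at $z=k\ge1$ by some
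$S_k\in x^{-mk}\Psi_b^{-\infty}$. To arrange (P2), add to the family the series
\[ \sum_{k\ge1}e^{\nu_k(z-k)}\,\frac{\sin\pi(z-k)}{\pi(z-k)}\,x^{m(k-z)}S_k, \]
which converges if $\nu_k\to\infty$ fast enough. It has order $-\infty$ and
vanishes at $z=0$, so it changes neither $\omega(TA^z)$ nor $\fp TA^{-s}$,
for any cone operator $T$.

\subsection*{The three functionals}
For $T\in x^c\Psi_b^\mu$ put
\begin{equation}\label{traces}
 \Tr_{\partial,\sigma}(T)=[\omega(T)],\quad
 \Tr_\sigma(T)=\bint_M\omega(T),\quad
 \Tr_\partial(T)=[\fp TA^{-s}].
\end{equation}
These are the functionals of \cite[Section~2]{GL02}, with $A^z$ as the
regularizing family. The factor $x^{ms}$ is removed in \eqref{diagonal} so
that the regular value lies in $x^cC^\infty(M,\Omega_b)$, as is required
there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolvent estimates}\label{Resolvent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
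Fix $\alpha\in\R$. Both on $M$ and on $Y^\wedge=[0,\infty)\times Y$ we write
\[ H^j=x^{\alpha-m}H_b^j,\qquad H=H^0,\qquad D=\bigcap_{j=0}^mx^jH^j. \]
On $M$ we simply have $D=x^\alpha H_b^m$. We denote the norm of $H$ by
$\|\cdot\|$ and give $D$ the norms
\[ |u|_\lambda=\sum_{j=0}^m|\lambda|^{1-j/m}\|x^{-j}u\|_{H^j},
   \qquad\lambda\ne0. \]
If $B$ is a $b$-differential operator of order $j\le m$ whose coefficients
are bounded by $b$, then
\begin{equation}\label{lower}
 \|x^{-j}Bu\|\le Cb\,|\lambda|^{j/m-1}|u|_\lambda.
\end{equation}
Let $A_\wedge$ be the operator on $Y^\wedge$ obtained from $A$ by setting
$x=0$ in the coefficients of $x^mA$.

\begin{definition}\label{elliptic}
We call $A$ \emph{parameter-elliptic} on $\Lambda$ with respect to $\alpha$
if $x^m\sigma_A$ avoids $\Lambda$ as above, and $A_\wedge-\lambda:D\to H$ is
invertible for all large $\lambda\in\Lambda$.
\end{definition}

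\begin{remark}
This follows from the hypothesis of \cite{GL02}, which is
\cite[Definition~3.1]{Gi03}. That definition contains a further condition on
the boundary spectrum, which we do not use. It asks for invertibility on
spaces of some Sobolev order that are, at $x=\infty$, the ordinary Sobolev
spaces of the cone. The order is immaterial by elliptic regularity, and for
order $m$ these spaces are $(1+x)^cD$ and $(1+x)^cH$ with a certain $c$. The
value of $c$ is immaterial too. Conjugation by $(1+x)^c$ changes $A_\wedge$
by a compact operator $D\to H$, so the index is zero for all $c$. Injectivity
passes to smaller $c$, and density of the range to larger $c$.
\end{remark}

From now on $A$ is parameter-elliptic, and $P\in x^{-p}\Psi_b^{m'}$ with $p<m$.

\begin{proposition}\label{growth}
On $M$, the operator $A-\lambda:D\to H$ is invertible for large
$\lambda\in\Lambda$, and $|u|_\lambda\le C\|(A-\lambda)u\|$.
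\end{proposition}
\begin{proof}
The assertion holds for $A_\wedge$ on $Y^\wedge$. Indeed, the estimate is
uniform on an arc $|\lambda|=\mathrm{const}$ by compactness, and the dilation
$x\mapsto\varrho x$ carries it from $\lambda$ to $\varrho^m\lambda$. For an
interior point $v_0$, the Fourier transform gives the same assertion for
$\sigma_A(v_0,D_v)$ on $\R^n$, with unweighted Sobolev norms.

Let $A_*$ be one of these models, and let $0\le\chi\le1$ be a cut-off
function equal to $1$ near $Y$ or near $v_0$, respectively. By \eqref{lower},
$\|\chi(A-A_*)u\|/|u|_\lambda$ is as small as we wish once the support of
$\chi$ is small and $|\lambda|$ is large. By a Neumann series, the assertion
holds for $A_*+\chi(A-A_*)$. Hence $M$ has a finite open cover such that, on
the $i$-th set, $A$ agrees with an operator $A_i$ satisfying the assertion.

Choose a subordinate partition of unity $\varphi_i$, and subordinate
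functions $\psi_i$ with $\psi_i\varphi_i=\varphi_i$, all constant near $Y$.
Their commutators with $A$ satisfy \eqref{lower} with $j=m-1$. Therefore
\begin{gather*}
 |u|_\lambda\le\sum_i|\varphi_iu|_\lambda
   \le C\|(A-\lambda)u\|+C|\lambda|^{-1/m}|u|_\lambda,\\
 (A-\lambda)\sum_i\psi_i(A_i-\lambda)^{-1}\varphi_i
   =1+O(|\lambda|^{-1/m})\quad\text{on }H.
\end{gather*}
For large $\lambda$, the first line gives the estimate and the second gives
surjectivity.
\end{proof}

Consequently $-A$, with domain $D$, generates an analytic semigroup $e^{-tA}$
on $H$. Fix $d\in\N_0$ with $m'-md<-n$. By (B2) we can write
\begin{equation}\label{regularity}
 1=Qx^{md}A^d+S,\qquad Q\in\Psi_b^{-md},\quad S\in\Psi_b^{-\infty}.
\end{equation}
Thus $P=P'A^d+P''$ with $P'\in x^{md-p}\Psi_b^{m'-md}$ and
$P''\in x^{-p}\Psi_b^{-\infty}$. For small $t$,
\begin{equation}\label{Dunford}
 Pe^{-tA}=\frac i{2\pi}\int_{\Upsilon_t}e^{-t\lambda}
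   (\lambda^dP'+P'')(A-\lambda)^{-1}d\lambda,
\end{equation}
where $\Upsilon_t$ is the boundary of $\{\lambda\in\Lambda:|\lambda|\ge1/t\}$,
run from top to bottom. Since $p<m$, (B1) and (B3) show that
\begin{equation}\label{traceclass}
 \text{every element of $x^{-p}\Psi_b^{m'-md}$ is of trace class from $D$ to $H$.}
\end{equation}
So $Pe^{-tA}$ is of trace class on $H$, and we compute all traces there.
Any other $H^j$, $j\in\R$, gives the same trace: by \eqref{regularity} and its
right-handed version, with $d$ large, $Pe^{-tA}$ maps $H^j$ into
$x^{m-p}H^{j'}$ for all $j'$.

\subsection*{Dilations and weights}
Extend $x\partial_x$ from a neighborhood of $Y$ to a vector field on $M$. For
$1\le\varrho\le4$, let $\kappa_\varrho$ be the pull-back by its flow at time
$\log\varrho$, so that $\kappa_\varrho u(x,y)=u(\varrho x,y)$ near $Y$. The
operators $\kappa_\varrho^{\pm1}$ are uniformly bounded on every $x^cH^j$.
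For $T\in x^c\Psi_b^\mu$ put
$T_\varrho=\varrho^{-c}\kappa_\varrho T\kappa_\varrho^{-1}$. This is a smooth
family in $x^c\Psi_b^\mu$, and
\begin{equation}\label{gain}
 \partial_\varrho^jT_\varrho\ \text{ is bounded in }\ x^{c+j}\Psi_b^\mu.
\end{equation}
To see this, write the kernel of $T$ near the front face as
$x^cK\bigl(x+x',\frac{x-x'}{x+x'},y,y'\bigr)$, with $K$ smooth in its first
argument. Passing to $T_\varrho$ just multiplies that argument by $\varrho$.
Hence $\partial_\varrho^j$ brings out the factor $(x+x')^j=x^j(1+x'/x)^j$, and
$(1+x'/x)^j$ is absorbed by the rapid vanishing at the side faces. Away from
the front face the kernel is divisible by $x^j$ for the same reason.

In particular, $A_\varrho=\varrho^m\kappa_\varrho A\kappa_\varrho^{-1}$
satisfies Proposition~\ref{growth} uniformly in $\varrho$. We write
$R_\varrho=(A_\varrho-\lambda)^{-1}$.

\begin{lemma}\label{weights}
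Let $w=1+x/\eps$ with $0<\eps\le1$, and let $j,k\in\N_0$. Then
\begin{align*}
 \|w^{-k}R_\varrho w^k\|_{H\to D}&\le C
   &&\text{if $\lambda\in\Lambda$ and $\eps^m|\lambda|\ge C_k$},\\
 \|w^{-k-j}(\partial_\varrho^jA_\varrho)w^k\|_{D\to H}&\le C\eps^j,
\end{align*}
with constants independent of $\eps$, $\varrho$ and $\lambda$.
\end{lemma}
\begin{proof}
Every $b$-derivative of $w^k$ of positive order is bounded by
$Cw^k\min(1,x/\eps)$. Hence
$w^{-k}A_\varrho w^k-A_\varrho=\eps^{-1}x^{1-m}B$, where $B$ has order $m-1$
and uniformly bounded coefficients. By \eqref{lower}, this perturbation has
norm $O(\eps^{-1}|\lambda|^{-1/m})$ relative to $|\cdot|_\lambda$, and a
Neumann series gives the first estimate. The second follows from
\eqref{gain}, the same bound on the derivatives of $w^k$, and $x/w\le\eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the truncated traces}\label{Truncated}
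%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We split the trace by means of the characteristic functions $\one_{x<\eps}$
and $\one_{x>\eps}$.

\subsection*{The trace near the boundary}
Each derivative with respect to the dilation gains a factor $\eps$, while the
power of $t$ that is lost stays fixed.

\begin{proposition}\label{inner}
Let $J\in\N_0$. For small $\eps$, $t=\eps^{2m}$ and $1\le\varrho\le4$,
\[ \Bigl|\partial_\varrho^J\Bigl\{\varrho^p
   \Tr\bigl(\one_{x<\varrho\eps}Pe^{-\varrho^mtA}\bigr)\Bigr\}\Bigr|
   \le C_J\,\eps^J\,t^{-d-1}. \]
\end{proposition}
\begin{proof}
Conjugate by $\kappa_\varrho$. As
$P_\varrho=P'_\varrho A_\varrho^d+P''_\varrho$, the expression in braces becomes
\[ \Tr\bigl(\one_{x<\eps}P_\varrho e^{-tA_\varrho}\bigr)
   =\frac i{2\pi}\int_{\Upsilon_t}e^{-t\lambda}
   \Tr\bigl(\one_{x<\eps}(\lambda^dP'_\varrho+P''_\varrho)R_\varrho\bigr)d\lambda, \]
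cf.~\eqref{Dunford}. Use
$\partial_\varrho R_\varrho=-R_\varrho(\partial_\varrho A_\varrho)R_\varrho$
and \eqref{gain}. The $J$-th derivative of the operator under the last trace
is then a finite sum of terms
\[ \one_{x<\eps}\,x^{J-k}\,TZ,\qquad
   Z=R_\varrho(\partial_\varrho^{j_1}A_\varrho)R_\varrho\cdots
     (\partial_\varrho^{j_r}A_\varrho)R_\varrho, \]
multiplied by $1$ or $\lambda^d$. Here $k=j_1+\dots+j_r\le J$, and $T$ is
bounded in $x^{-p}\Psi_b^{m'-md}$. On $\Upsilon_t$ we have
$\eps^m|\lambda|\ge\eps^{-m}$, so Lemma~\ref{weights}, applied from right to
left, gives $\|w^{-k}Z\|_{H\to D}\le C\eps^k$. By \eqref{traceclass}, the
remaining factor
\[ \one_{x<\eps}\,x^{J-k}\,Tw^k
   =\sum_{i=0}^k\binom ki\one_{x<\eps}\,x^{J-k}(x/\eps)^i\,(x^{-i}Tx^i) \]
has trace norm $O(\eps^{J-k})$ from $D$ to $H$. Thus each term has trace
$O(\eps^J)$. Finally,
$\int_{\Upsilon_t}|e^{-t\lambda}\lambda^d|\,|d\lambda|=Ct^{-d-1}$.
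\end{proof}

\subsection*{The trace away from the boundary}
Consider the discrete set
\[ \mathcal P=\{-k,\ (p-k)/m,\ -z_k\;:\;k\in\N_0\}\subset\R. \]
For $N\in\N$, let $\mathcal C_N$ be a positively oriented rectangle in
$\{\Re s>-N-1\}\setminus\mathcal P$ that encloses exactly the points $s\ge-N$
of $\mathcal P$.

\begin{proposition}\label{outer}
Let $p+mN>0$. For $0<t\le\eps^m\le1$,
\[ \Tr\bigl(\one_{x>\eps}Pe^{-tA}\bigr)
   =\frac1{2\pi i}\oint_{\mathcal C_N}t^{-s}\Gamma(s)
    \int_{x>\eps}(PA^{-s})|_\Delta\,ds
    +O\bigl(\eps^{-p-1}(t/\eps^m)^N\bigr). \]
\end{proposition}
\begin{proof}
We shall construct a family $U(t)$ with $U(0)=P$ such that
$E=\partial_tU+UA$ obeys the trace norm estimate
\begin{equation}\label{error}
 \|\one_{x>\eps}E(t)\|_{\mathrm{tr}}\le Ct^N\eps^{-p-m(N+1)-1}.
\end{equation}
If $f$ is a test function in the interior of $M$, then by \eqref{regularity}
$e^{-tA}f$ is smooth in $t\ge0$ with values in every $H^j$. So Duhamel's
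formula
\[ \one_{x>\eps}\bigl(U(t)-Pe^{-tA}\bigr)
   =\int_0^t\one_{x>\eps}E(t')\,e^{-(t-t')A}dt' \]
holds on test functions, and hence on $H$. The semigroup is bounded for
$t\le1$. Within the stated error, we may therefore replace the trace in
question by $\int_{x>\eps}U(t)|_\Delta$. By linearity we may assume that $P$
is of kind (a) or (b).

For kind (a), take $U(t)=\sum_{k\le N}(-t)^kPA^k/k!$. Then
$E(t)=(-t)^NPA^{N+1}/N!$, and \eqref{error} holds because
$x^{p+m(N+1)+1}PA^{N+1}\in x\Psi_b^{-\infty}$ is of trace class. Since $A$ is
local, $(PA^k)|_\Delta=0$ for all $k\in\N_0$. Thus $U(t)|_\Delta=0$, and
$\Gamma(s)(PA^{-s})|_\Delta$ is entire, so the contour integral vanishes too.

For the rest of the proof let $P=\Op(q)$ be of kind (b).

\smallskip\noindent
\emph{Step 1: The parametrix.}
We have $\Op(q)A=\Op(\mathcal Aq)$, where
$\mathcal A=e^{iv'\cdot\xi}A^{\top}_{v'}e^{-iv'\cdot\xi}$ and $A^\top$ is the
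transpose with respect to $|dv'|$. Put $a=\sigma_A(v',\xi)+(x')^{-m}$. On the
support of $q$ the ratio $x/x'$ is smooth and positive, so
\[ |\arg a|\le\theta,\qquad \Re a\ge c\,x^{-m}\langle\xi\rangle^m
   \quad\text{with }c>0. \]
The operator $\mathcal A-a$ is differential in $v'$ and polynomial in $\xi$.
Its terms with $j$ derivatives have degree at most $m-\max(j,1)$ in $\xi$.
Replacing $\partial_{v'}$ by $\partial_{v'}-t\,\partial_{v'}a$, we get
\[ e^{ta}(\partial_t+\mathcal A)e^{-ta}=\partial_t+\sum_{i=0}^mt^i\mathcal B_i, \]
where $\mathcal B_i$ has coefficients in $x^{-m(i+1)}C^\infty$ and degree in
$\xi$ at most
\[ m(i+1)-\max(i,1)\le(m-\tfrac12)(i+1). \]
Define $q_0=q$ and $lq_l=-\sum_i\mathcal B_iq_{l-1-i}$, where $q_l=0$ for
$l<0$. By induction,
\[ q_l\in\mathcal S_l:=x^{-p-ml}S^{m'+ml-\lceil l/2\rceil}. \]
The recursion says that $\partial_t+\mathcal A$ annihilates the formal power
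series $e^{-ta}\sum t^lq_l$. In other words,
\begin{equation}\label{formal}
 e^{-ta}\sum_{l\ge0}t^lq_l=\sum_{k\ge0}\frac{(-t)^k}{k!}\,\mathcal A^kq.
\end{equation}
Choose an integer $L>N$ with $L/2>m'+m(N+1)+3n+1$, and set
\[ U(t)=\Op\Bigl(e^{-ta}\sum_{l<L}t^lq_l\Bigr). \]

\smallskip\noindent
\emph{Step 2: The error.}
The amplitude of $E(t)$ is $e^{-ta}\sum_{l=L}^{L+m}t^{l-1}r_l$ with
$r_l\in\mathcal S_l$. Put $h=tx^{-m}\langle\xi\rangle^m$. This amplitude and
each of its $(v,v')$-derivatives is bounded by
\[ Cx^{-p-m}\langle\xi\rangle^{m'+m-L/2}\sum_{l=L}^{L+m}h^{l-1}e^{-ch}
   \le C'x^{-p-m}\langle\xi\rangle^{m'+m-L/2}\,h^N. \]
By the choice of $L$, the kernel of $E(t)$ and its derivatives up to order
$2n+1$ are $O(t^Nx^{-p-m(N+1)})$. Cut the kernel into pieces supported in
$(v,v')$-cubes of a fixed size, with boundedly many cubes for each unit
interval of $\log x$. Expansion in a Fourier series bounds the trace norm of
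each piece by a constant times its $C^{2n+1}$ norm. Summing over the pieces
that meet $\{x>\eps\}$ gives \eqref{error}.

\smallskip\noindent
\emph{Step 3: The expansion.}
Let
\[ W(s)=\Op\Bigl(\sum_{l<L}s(s+1)\cdots(s+l-1)\,a^{-s-l}q_l\Bigr). \]
The Mellin transform of $t^le^{-ta}$ is $\Gamma(s+l)a^{-s-l}$. Hence, for
large $s_0$,
\[ U(t)|_\Delta=\frac1{2\pi i}\int_{\Re s=s_0}t^{-s}\Gamma(s)W(s)|_\Delta\,ds. \]
In a vertical strip, the continuation of $W(s)|_\Delta$ uses only finitely many
derivatives of $(x^m|\xi|^{-m}a)^{-s-l}$ with respect to $1/|\xi|$. So
$x^{p-ms}W(s)|_\Delta=O(|s|^Ce^{\theta|\Im s|})$ as $|\Im s|\to\infty$,
uniformly on $M$. As $\theta<\pi/2$, Stirling's formula lets us move the line
of integration slightly to the left of $\Re s=-N$. For $t\le x^m$ we obtain
\begin{equation}\label{shifted}
 U(t)|_\Delta=\frac1{2\pi i}\oint_{\mathcal C_N}t^{-s}\Gamma(s)W(s)|_\Delta\,ds
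   +O\bigl(x^{-p}(t/x^m)^N\bigr).
\end{equation}
The remainder integrates over $\{x>\eps\}$ to $O(\eps^{-p}(t/\eps^m)^N)$.

\smallskip\noindent
\emph{Step 4: Comparison with $PA^{-s}$.}
The coefficient of $t^k$ in \eqref{formal} gives
\[ W(-k)=\Op(\mathcal A^kq)=PA^k,\qquad 0\le k<L. \]
For $j<L/2$, consider the symbol components of degree $m'-ms-j$ of $W(s)$ and
of $PA^{-s}$. Both are $\sigma_A^{-s}$ times a polynomial in $s$, the first by
construction and the second by (P1). The first does not change when $L$ is
increased. They therefore agree at every $s\in-\N_0$, and so for all $s$.

It follows that $W(s)-PA^{-s}$ has order at most $m'-m\Re s-L/2$, which is
less than $-n$ for $\Re s>-N-1$. In this half-plane its restriction to the
diagonal is holomorphic, and it vanishes at the poles of $\Gamma$. We may thus
replace $W(s)$ by $PA^{-s}$ in \eqref{shifted}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
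\section{Heat trace expansion}\label{HeatTrace}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The two parts are joined by the following lemma, in which nothing is assumed
about the functions $g_j$.

\begin{lemma}\label{dyadic}
Let $K+p\notin\mathbb Z$. Suppose that, as $\tau\to0^+$,
\[ g(\varrho\tau)=\sum_{0\le j<J}g_j(\tau)\varrho^{j-p}+O(\tau^K)
   \quad\text{uniformly for }1\le\varrho\le4. \]
Then $g(\tau)=\sum_{0\le j<K+p}e_j\tau^{j-p}+O(\tau^K)$ with constants $e_j$.
\end{lemma}
\begin{proof}
Put $\tau_i=2^{-i}$ and $e_{ij}=g_j(\tau_i)\tau_i^{p-j}$, so that
\begin{equation}\label{local}
 g(\tau)=\sum_{j<J}e_{ij}\tau^{j-p}+O(\tau_i^K)
 \quad\text{on }[\tau_i,4\tau_i].
\end{equation}
The intervals for $i$ and $i+1$ share $[\tau_i,2\tau_i]$. Since the functions
$\varrho^{j-p}$ are linearly independent on $[1,2]$, we get
$e_{i+1,j}-e_{ij}=O(\tau_i^{K+p-j})$. Summing a geometric series gives
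$e_{ij}=e_j+O(\tau_i^{K+p-j})$, where $e_j=\lim_ie_{ij}$ if $j<K+p$ and
$e_j=0$ if $j>K+p$. Now insert this into \eqref{local}.
\end{proof}

By Section~\ref{Functionals}, $F(s)=x^{p-ms}(PA^{-s})|_\Delta$ is meromorphic
with values in $C^\infty(M,\Omega_b)$. Using the continuation of
Lemma~\ref{Taylor}, define
\[ \zeta(s)=\int_Mx^{ms-p}F(s),\qquad
   \Theta_N(t)=\frac1{2\pi i}\oint_{\mathcal C_N}t^{-s}\Gamma(s)\zeta(s)\,ds. \]
The poles of $\Gamma\zeta$ lie in $\mathcal P$. Let $J>p+m(N+1)$, and apply
Lemma~\ref{Taylor}, with $u=F(s)$ and $z=ms-p$, to the integral over
$\{x>\eps\}$ in Proposition~\ref{outer}. With $h=t/\eps^m\le1$ and
$s_N=\max_{\mathcal C_N}\Re s$, the result is
\begin{equation}\label{outer2}
 \Tr\bigl(\one_{x>\eps}Pe^{-tA}\bigr)=\Theta_N(t)-\sum_{j<J}\eps^{j-p}G_j(h)
   +O\bigl(\eps^{-p-1}h^N+\eps^{J-p}h^{-s_N}\bigr),
\end{equation}
where
\[ G_j(h)=\frac1{2\pi i}\oint_{\mathcal C_N}
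   \frac{h^{-s}\Gamma(s)F(s)_j}{ms-p+j}\,ds. \]

Now take $t=(\varrho\tau)^m$ and $\eps=\varrho\sqrt\tau$, with
$1\le\varrho\le4$. Then $h=\tau^{m/2}$ does not depend on $\varrho$, so the sum
in \eqref{outer2} is a linear combination of the $\varrho^{j-p}$, $j<J$, with
coefficients depending on $\tau$. By Proposition~\ref{inner} and Taylor's
formula at $\varrho=1$, the same is true of $\Tr(\one_{x<\eps}Pe^{-tA})$, up
to $O(\tau^{J/2-m(d+1)})$. Hence the function
\[ g(\tau)=\Tr Pe^{-\tau^mA}-\Theta_N(\tau^m) \]
satisfies
\[ g(\varrho\tau)=\sum_{j<J}g_j(\tau)\varrho^{j-p}
   +O\bigl(\tau^{(mN-p-1)/2}+\tau^{(J-p-ms_N)/2}+\tau^{J/2-m(d+1)}\bigr). \]
Given $K$ with $K+p\notin\mathbb Z$, choose first $N\ge K/m$ and then $J$ so
large that the error is $O(\tau^K)$. Lemma~\ref{dyadic} yields
\begin{equation}\label{structure}
 \Tr Pe^{-tA}=\Theta_N(t)+\sum_{0\le j<K+p}e_j\,t^{(j-p)/m}+O(t^{K/m}).
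\end{equation}
Increasing $N$ changes $\Theta_N(t)$ by $O(t^N)$, so the $e_j$ do not depend
on the choices made.

\subsection*{The logarithmic coefficients}
The function $\Theta_N(t)$ is a sum of residues at points $s=-r$ of
$\mathcal P$. Put $s=-r+\eta$. From \eqref{diagonal}, applied to the family
$PA^{r-\eta}$, and from \eqref{bint} with $z=m\eta$, we find
\[ \zeta(s)=\frac{Z_2}{\eta^2}+\frac{Z_1}{\eta}+O(1), \]
where
\[ Z_2=\frac1{m^2}\Tr_{\partial,\sigma}(PA^r),\qquad
   Z_1=\frac1m\bigl(\Tr_\sigma(PA^r)+[\fp PA^{r-\eta}]\bigr). \]
Write also $\Gamma(s)=\Gamma_{-1}(-r)/\eta+\Gamma_0(-r)+O(\eta)$. Since
$t^{-s}=t^re^{-\eta\log t}$, the residue of $t^{-s}\Gamma(s)\zeta(s)$ at $-r$ is
\[ t^r\Bigl\{\tfrac12\Gamma_{-1}(-r)Z_2(\log t)^2
   -\bigl(\Gamma_{-1}(-r)Z_1+\Gamma_0(-r)Z_2\bigr)\log t
   +\mathrm{const}\Bigr\}. \]
Here $Z_2=0$ unless $r$ is one of the $z_k$, because otherwise the symbol of
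$PA^r$ has no component of degree $-n$. Moreover, $\Gamma_{-1}(-r)=0$ unless
$r=k\in\N_0$. In that case $\Gamma_{-1}(-k)=(-1)^k/k!$ and
$[\fp PA^{k-\eta}]=\Tr_\partial(PA^k)$, since by (P2) the difference
$A^{k-\eta}-A^kA^{-\eta}$ has order $-\infty$ and vanishes at $\eta=0$.
Together with \eqref{structure}, this completes the proof of the theorem of
Gil and Loya.

\begin{theorem}\label{main}
Let $A\in x^{-m}\Diff_b^m(M)$ be parameter-elliptic on $\Lambda$ with respect
to $\alpha\in\R$, and let $P\in x^{-p}\Psi_b^{m'}(M)$, where $p,m'\in\R$ and
$p<m$. Then $\Tr Pe^{-tA}$ has the expansion \eqref{expansion}, with
$z_k=(k-m'-n)/m$ and
\begin{align*}
 \beta_k&=-\frac{(-1)^k}{m\,k!}\bigl(\Tr_\sigma(PA^k)+\Tr_\partial(PA^k)\bigr),\\
 \gamma_k&=-\frac{\Gamma_0(-z_k)}{m^2}\,\Tr_{\partial,\sigma}(PA^{z_k}),\\
 \delta_k&=\frac{(-1)^{z_k}}{2m^2\,(z_k)!}\,\Tr_{\partial,\sigma}(PA^{z_k}).
\end{align*}
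Here $\Gamma_0$ is the regular value of $\Gamma$, and $\delta_k=0$ if
$z_k\notin\N_0$. The functionals are given explicitly by \eqref{bint} and
\eqref{traces}.
\end{theorem}

Recall that $\Gamma_0(0)=-\gamma_E$, where $\gamma_E$ is Euler's constant.

\begin{corollary}
The coefficient of $t^0(\log t)^2$ in \eqref{expansion} is
$\frac1{2m^2}\Tr_{\partial,\sigma}(P)$, and that of $t^0\log t$ is
\[ -\frac1m\Tr_\sigma(P)-\frac1m\Tr_\partial(P)
   +\frac{\gamma_E}{m^2}\Tr_{\partial,\sigma}(P). \]
If $p<0$, these two coefficients are $0$ and $-\frac1m\Tr_\sigma(P)$. If
$m'<-n$, they are $0$ and $-\frac1m\Tr_\partial(P)$.
\end{corollary}
\begin{proof}
Collect the terms with exponent $0$. If $p<0$, then $[u]=0$ for all
$u\in x^{-p}C^\infty(M,\Omega_b)$. If $m'<-n$, then $\omega(P)=0$.
\end{proof}

\begin{remark}\label{constants}
In \cite{GL02}, the formula for $\delta_k$ has $-1$ where ours has $\frac12$.
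The factor $\frac12$ is the second Taylor coefficient of $e^{-\eta\log t}$, and
it is also what \cite[Proposition~4.1]{GL02} gives. The sign can be checked
directly. Let $\alpha=m$, let $A$ be self-adjoint, and let $P=T^*T$ with
$T\in\Psi_b^{-n/2}$ elliptic. Then $\Tr Pe^{-tA}$ and
$\Tr_{\partial,\sigma}(P)$ are positive, and the leading term of the expansion
is $\delta_0(\log t)^2$.

Likewise, the coefficient of $\log t$ displayed in \cite[Theorem~5.2]{GL02}
has $-1$ where ours has $\gamma_E$, although the general formula for
$\gamma_k$ given there leads to $\gamma_E$. By \eqref{diagonal}, the displayed
version becomes correct if $\Tr_\partial$ is regularized with
$e^{(1+\gamma_E)z}A^z$ instead of $A^z$.
\end{remark}

%% -------------------------------------------------------------
\end{document}
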